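\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\SG}{SG}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\nnorm}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{{\boldsymbol 1}}

\begin{document}

\title[The Host--Kra theorem on nil-Bohr sets]
{A short proof of the Host--Kra theorem on nil-Bohr sets}
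\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra showed that a set of integers meeting every set of sums with
gaps of length $<d$ is a strongly piecewise $\Nil_d\Bohr_0$-set. We give a
short proof of this theorem. Its only deep ingredient is the ergodic
Structure Theorem, on which the original proof also rests. We deduce from it
that an average over cubes is a nilsequence as a function of the base
vertex. The rest of the proof is one orthogonal projection and an induction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Difference sets and Bohr sets}
A set of integers may be large because it contains a structured set, or
because no configuration of some given type can avoid it. One would like to
know when the second kind of largeness forces the first.

The model case is that of difference sets. A $\Bohr_0$-set is a set
containing all the times at which a rotation of a torus brings $0$ back into
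a given neighborhood. By compactness of the torus, such a set contains a
difference of two distinct elements of any infinite set: it is a
\emph{$\Delta^*$-set}. The converse is false, but Bergelson, Furstenberg,
and Weiss~\cite{BFW} found a substitute. If, for some $r$, a set contains a
positive difference from every set of $r$ integers, then it contains the
trace of a $\Bohr_0$-set on arbitrarily long intervals.

\subsection{Nil-Bohr sets and sums with gaps}
Host and Kra~\cite{HK11} extended this result to all $\Delta^*$-sets and
carried it to higher order. Rotations are replaced by $d$-step nilsystems,
and difference sets by sets of sums $p_{j_1}+\dots+p_{j_r}$ whose
consecutive indices differ by at most $d$. Their main theorem
(Theorem~\ref{th:HK} below) says that a set meeting all these sets of sums
contains the trace of a $\Nil_d\Bohr_0$-set on arbitrarily long intervals,
and that these intervals can be found inside any prescribed sequence of long
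intervals. They asked whether, in the other direction, a $\Nil_d\Bohr_0$-set
meets all such sets of sums. After a partial result of
Konieczny~\cite{Kon}, a positive answer was given by Cao and Zhao~\cite{CZ}.

For $d=1$, Blahodatna, Detmold, Glasscock, and Le~\cite{BDGL} recently gave
a topological proof of the theorem, valid in every commutative semigroup.
They also outline, without completing it, a route to general $d$ through a
theorem of Huang, Shao, and Ye~\cite{HSY} on regionally proximal pairs of
order $d$. That route relies on the topological structure theory
of~\cite{HKM} and~\cite{SY}. For $d\geq2$, the only complete proof we know
of is the original one. Here we give a shorter proof, which uses neither
this topological theory nor any result of~\cite{HK11}.

\subsection{The method}
We average with an invariant mean $m$ on $\Z$ adapted to the given set.
Everything we need from nilsystems is contained in one statement
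(Proposition~\ref{prop:cubes}). For sequences $a_\epsilon$ in a suitable
algebra and $k\leq d+1$, the expression
$$
 m_{n_1}\dots m_{n_k}\prod_{\emptyset\neq\epsilon\subset\{1,\dots,k\}}
 a_\epsilon\Bigl(s+\sum_{i\in\epsilon}n_i\Bigr)
$$
does not depend on the order of the means, and is a $d$-step nilsequence as
a function of $s$.

There are two simplifications. The first is in the proof of this statement.
In~\cite[Section~5]{HK11}, such an average is evaluated at $s=0$ one
variable at a time, using uniformity seminorms on $\ell^\infty(\Z)$, their
dual norms, and factors of increasing order. We observe instead that an
iterated mean defines a measure invariant under the face transformations.
The Cauchy--Schwarz inequality for this measure treats all the variables at
once, for every $s$ and every order.

The second is in the positivity needed to add a dimension to a cube.
In~\cite[Sections~4 and~6]{HK11}, it is obtained by building measures on the
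cubes with two prescribed vertices and analyzing the groups that act on
them. We show in Section~\ref{sec:positivity} that it follows from the
statement above, by projecting the constant function $1$ on a subspace of a
Hilbert space. This projection also produces the nil-Bohr set.

The overall plan remains that of Host and Kra, and three ingredients are
theirs: the choice of a base point in the nilfactor
(Proposition~\ref{prop:corr}, after~\cite{HK09}), the computation of
averages over cubes in a nilsystem (Lemma~\ref{lem:nil}, from~\cite{HK09}),
and the recursion of Section~\ref{sec:proof}
(from~\cite[Section~7]{HK11}). We include proofs of all three. The results
quoted without proof are stated in Sections~\ref{subsec:nil}
and~\ref{subsec:structure}.

\section{Definitions and statements}

Throughout, $d\geq1$ is a fixed integer and $\N=\{1,2,\dots\}$.

\subsection{Nil-Bohr sets and their piecewise version}
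A \emph{$d$-step nilmanifold} is a quotient $G/\Gamma$ of a $d$-step
nilpotent Lie group by a discrete cocompact subgroup. Together with the
translation $T$ by an element of $G$, it forms a \emph{$d$-step nilsystem}.

\begin{definition}
A set $\Lambda\subset\Z$ is a \emph{$\Nil_d\Bohr_0$-set} if it contains
$\{n\in\Z\colon T^nz\in O\}$ for some point $z$ of a $d$-step nilsystem and
some neighborhood $O$ of $z$.

A set $A\subset\N$ is a \emph{strongly piecewise $\Nil_d\Bohr_0$-set} if the
following holds for every sequence $(J_i)$ of intervals\footnote{Since
$A\subset\N$ and $\Nil_d\Bohr_0$-sets have bounded gaps, intervals of
negative integers have to be excluded. Theorem~\ref{th:main} has no such
restriction, and so it also gives the two-sided version of
Theorem~\ref{th:HK}.} of $\N$ with $|J_i|\to\infty$. There are a
$\Nil_d\Bohr_0$-set $\Lambda$ and intervals $I_j$ with $|I_j|\to\infty$,
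each contained in some $J_i$, such that $\Lambda\cap I_j\subset A$ for all
$j$.
\end{definition}

\subsection{Sums with gaps}
\begin{definition}
For a sequence $P=(p_j\colon j\geq1)$ of integers, $\SG_d(P)$ is the set of
all sums $p_{j_1}+\dots+p_{j_r}$ with $r\geq1$ and
$1\leq j_{\ell+1}-j_\ell\leq d$ for $1\leq\ell<r$. (Thus fewer than $d$
consecutive indices are skipped.) A set $A\subset\N$ is an
\emph{$\SG_d^*$-set} if it meets $\SG_d(P)$ for every sequence $P$ in $\N$.
\end{definition}

\begin{theorem}[{Host and Kra~\cite[Theorem~2.10]{HK11}}]
\label{th:HK}
If $A$ is an $\SG_d^*$-set, then $A$ is a strongly piecewise
$\Nil_d\Bohr_0$-set.
\end{theorem}

We prove this in the form of an alternative for the complement of $A$.

\begin{theorem}
\label{th:main}
Let $B\subset\Z$ and let $(J_i)$ be a sequence of intervals of $\Z$ with
$|J_i|\to\infty$. Then at least one of the following holds.
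\begin{itemize}
\item[(a)] There are a $\Nil_d\Bohr_0$-set $\Lambda$ and arbitrarily long
intervals, each contained in some $J_i$, that are disjoint from
$B\cap\Lambda$.
\item[(b)] There is a sequence $P$ with $0<|p_1|<|p_2|<\cdots$ and
$\SG_d(P)\subset B$.
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{th:HK}, take $B=\N\setminus A$. In case~(b) every
$p_j$ belongs to $B$ and so is positive, contradicting the hypothesis on
$A$. Case~(a) is the desired conclusion.

The other two theorems of~\cite{HK11} follow in the same way. For $d=1$,
case~(b) is impossible if $A$ is a $\Delta^*$-set, because $\SG_1(P)$ is the
set of positive differences of $\{1,1+p_1,1+p_1+p_2,\dots\}$. For any $d$,
it is impossible if $A$ contains a nonempty subset sum of every set of $d+1$
positive integers, because $\SG_d(P)$ contains all such sums of
$\{p_1,\dots,p_{d+1}\}$.

\section{Preliminaries}

\subsection{Notation}
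Functions and sequences are real valued. A \emph{topological system} is a
compact metric space with a homeomorphism, always written $T$, and $\CC(X)$
is the space of continuous functions on $X$.

Let $\CE_k$ be the family of nonempty subsets of $\{1,\dots,k\}$. For
$n\in\Z^k$ and $\epsilon\in\CE_k$, put
$n\cdot\epsilon=\sum_{i\in\epsilon}n_i$. Points of $X^{\CE_k}$ are written
$\bx=(x_\epsilon)$. For $1\leq i\leq k$, the \emph{face transformation}
$T_i$ of $X^{\CE_k}$ applies $T$ to the coordinates $x_\epsilon$ with
$i\in\epsilon$ and fixes the others.

An \emph{invariant mean} on $\Z^k$ is a positive, translation invariant
linear form on $\ell^\infty(\Z^k)$ that maps $1$ to $1$. A subscript
indicates the variable in which a mean is taken. If $m$ is an invariant mean
on $\Z$, we write $m(E)=m(\one_E)$ for $E\subset\Z$; finite sets have mean
zero. By an \emph{iterated mean} on $\Z^k$ we understand the form obtained
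by applying $m$ in each of the $k$ variables, in some order. Every iterated
mean $M$ is an invariant mean, and
\begin{equation}
\label{eq:marginal}
 M_n\,a(s+n\cdot\epsilon)=m(a)\quad\text{for }a\in\ell^\infty(\Z),\
 s\in\Z,\ \epsilon\in\CE_k\ .
\end{equation}
Indeed, the first mean taken in a variable $n_i$ with $i\in\epsilon$ already
gives the constant $m(a)$.

\subsection{Facts about nilsystems}
\label{subsec:nil}
A \emph{pro-nilsystem} is the topological inverse limit of a sequence of
minimal $d$-step nilsystems. Such a system is minimal. We use three
classical facts.

\begin{itemize}
\item[(N1)] Nilsystems are distal~\cite{AGH}, and hence so is every
pro-nilsystem $Z$. By Ellis's theorem~\cite{Ellis}, every map $Z\to Z$ in
the pointwise closure of $\{T^n\colon n\in\Z\}$ is therefore a bijection.

\item[(N2)] Let $H/\Gamma_H$ be a nilmanifold, and let
$\sigma_1,\dots,\sigma_k$ be commuting elements that generate $H$ together
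with its identity component $H^0$. If their images generate a dense subgroup
of the compact abelian group $H/[H,H]\Gamma_H$, then Haar measure is the
only probability measure on $H/\Gamma_H$ invariant under all the $\sigma_i$
(Leibman~\cite{Leibman}; see also~\cite[Appendix~B]{HK05}).

\item[(N3)] Let $G/\Gamma$ be a nilmanifold. For $g\in G$ and
$1\leq i\leq k$, let $g^{(i)}\in G^{\CE_k}$ have coordinate $g$ at every
$\epsilon$ containing $i$, and coordinate $1$ elsewhere. The group $H$
generated by all the $g^{(i)}$ is closed in $G^{\CE_k}$, and
$\Gamma_H=H\cap\Gamma^{\CE_k}$ is cocompact in $H$
(see~\cite[Chapter~12]{HKbook}). We regard $H/\Gamma_H$ as a subset of
$(G/\Gamma)^{\CE_k}$.
\end{itemize}

\subsection{The Structure Theorem}
\label{subsec:structure}
For an ergodic system $(X,\mu,T)$ and $f\in L^\infty(\mu)$, the seminorms
of~\cite{HK05} are given by
\begin{equation}
\label{eq:seminorms}
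 \nnorm f_1=\Bigl|\int f\,d\mu\Bigr|\ ,\qquad
 \nnorm f_{k+1}^{2^{k+1}}=\lim_{N\to\infty}\frac1N\sum_{h=1}^N
 \nnorm{f\cdot f\circ T^h}_k^{2^k}\ .
\end{equation}

\begin{theorem}[Host and Kra~\cite{HK05}]
\label{th:structure}
For every ergodic system $(X,\mu,T)$, there are a pro-nilsystem $Z$ with
invariant measure $\nu$ and a measurable factor map
$\pi\colon(X,\mu,T)\to(Z,\nu,T)$ such that
\begin{equation}
\label{eq:structure}
 \nnorm{f-\E(f\mid Z)\circ\pi}_{d+1}=0\quad\text{for every }
 f\in L^\infty(\mu)\ .
\end{equation}
\end{theorem}

The inverse limit can be taken in the topological sense because factor maps
between ergodic nilsystems agree almost everywhere with continuous maps
(see~\cite[Theorem~A.1]{HKM}).

\subsection{A correspondence principle}
The following is a version of the extended correspondence principle
of~\cite{HK09}, phrased in terms of a mean.

\begin{proposition}
\label{prop:corr}
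Let $B$ and $(J_i)$ be as in Theorem~\ref{th:main}. There exist a
topological system $(X,T)$ with an ergodic measure $\mu$, a point
$x_0\in X$, a continuous factor map $\pi$ from $X$ onto a pro-nilsystem $Z$
satisfying~\eqref{eq:structure}, and an invariant mean $m$ on $\Z$, such
that:
\begin{itemize}
\item[(i)] for some $f\in\CC(X)$, we have $\one_B(n)=f(T^nx_0)$ for all $n$;
\item[(ii)] $m_n\,f(T^nx_0)=\int f\,d\mu$ for every $f\in\CC(X)$;
\item[(iii)] if $m(E)=0$, then there are arbitrarily long intervals, each
contained in some $J_i$, that are disjoint from $E$.
\end{itemize}
\end{proposition}

\begin{proof}
View $\one_B$ as a point of $\Omega=\{0,1\}^\Z$, with the shift
$(T\omega)(n)=\omega(n+1)$. For $L\geq1$, let $R_L$ be the set of $r\in\Z$
such that $[r-L,r+L]$ lies in some $J_i$. These sets are nonempty and
$R_{L+1}+\{-1,0,1\}\subset R_L$. Hence
$$
 Y=\bigcap_{L\geq1}\overline{\{T^r\one_B\colon r\in R_L\}}
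$$
is nonempty, compact and invariant, and it carries an ergodic measure
$\mu'$. Let $\pi'\colon(\Omega,\mu',T)\to(Z,\nu,T)$ be given by
Theorem~\ref{th:structure}. Put $X=\Omega\times Z$, let $\pi$ be the second
projection, and let $\mu$ be the image of $\mu'$ under
$\omega\mapsto(\omega,\pi'(\omega))$. This map is an isomorphism of measure
preserving systems that carries $\pi'$ to $\pi$. So $\mu$ is ergodic
and~\eqref{eq:structure} holds.

By the ergodic theorem, some point $(y,z)\in Y\times Z$ is generic for
$\mu$. Choose $r_L\in R_L$ with $T^{r_L}\one_B\to y$, and fix a nonprincipal
ultrafilter $\CU$ on $\N$. By~(N1), there is $e\in Z$ with
$\lim_{L\to\CU}T^{r_L}e=z$. The point $x_0=(\one_B,e)$ satisfies~(i), and
$\lim_{L\to\CU}T^{r_L}x_0=(y,z)$. Define an invariant mean by
$$
 m(a)=\lim_{N\to\CU}\ \lim_{L\to\CU}\ \frac1N\sum_{n=1}^Na(r_L+n)\ .
$$
When $a(n)=f(T^nx_0)$ with $f$ continuous, the inner limit equals
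$\frac1N\sum_{n=1}^Nf(T^n(y,z))$, and~(ii) follows. Finally, suppose that
$E$ meets every interval of length $\ell$ contained in some $J_i$. For
$L\geq N$, it then has at least $\lfloor N/\ell\rfloor$ elements in
$[r_L+1,r_L+N]$, and so $m(E)\geq1/\ell$. This proves~(iii).
\end{proof}

\section{Averages over cubes}

\subsection{Setting}
From now on, $B$, $(J_i)$ and the objects of Proposition~\ref{prop:corr} are
fixed, and $e=\pi(x_0)$. Put
\begin{align*}
 \CA&=\bigl\{(f(T^nx_0)\colon n\in\Z)\colon f\in\CC(X)\bigr\}\ ,\\
 \CN&=\bigl\{(F(T^ne)\colon n\in\Z)\colon F\in\CC(Z)\bigr\}\ .
\end{align*}
Then $\CA$ is a shift invariant algebra containing $\one_B$ and $\CN$. Since
the orbit of $e$ is dense, $\CN$ is isometric to $\CC(Z)$ and so is closed
in $\ell^\infty(\Z)$. The goal of this section is to show that averages over
cubes of sequences in $\CA$ belong to $\CN$.

\subsection{The case of a nilsystem}
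The next lemma is due to Host and Kra~\cite{HK09}. It is the only place
where we compute in a nilpotent group.

\begin{lemma}
\label{lem:nil}
Let $k\geq1$ and let $F_\epsilon\in\CC(Z)$ for $\epsilon\in\CE_k$. There is
$D\in\CC(Z)$ such that
$$
 M_n\prod_{\epsilon\in\CE_k}F_\epsilon(T^{n\cdot\epsilon}z)=D(z)
$$
for every $z\in Z$ and every invariant mean $M$ on $\Z^k$.
\end{lemma}

\begin{proof}
By uniform approximation of the $F_\epsilon$, we may assume that
$Z=G/\Gamma$ is a minimal nilsystem, with $T$ the translation by $\tau$. The
open subgroup generated by $G^0$ and $\tau$ has open $T$-invariant orbits,
so it acts transitively, and we may assume that it is all of $G$. Let $H$
and $\Gamma_H$ be as in~(N3), and let $\rho$ be the Haar measure of
$H/\Gamma_H$.

Fix $g\in G$ and put $\sigma_i=(g^{-1}\tau g)^{(i)}$ for $1\leq i\leq k$.
These elements commute. Since $G^0$ and $g^{-1}\tau g$ generate $G$, the
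group $H$ is generated by $H^0$ and the $\sigma_i$. In the abelian group
$K=G/[G,G]\Gamma$, the element $g^{-1}\tau g$ has the same image as $\tau$,
and by minimality this image generates a dense subgroup. The map
$(g_1,\dots,g_k)\mapsto g_1^{(1)}\cdots g_k^{(k)}$ induces a continuous
homomorphism of $K^k$ onto $H/[H,H]\Gamma_H$. Therefore the images of the
$\sigma_i$ generate a dense subgroup of the latter group, and~(N2) applies.

The linear form
$\Psi\mapsto M_n\Psi(\sigma_1^{n_1}\cdots\sigma_k^{n_k}\Gamma_H)$ on
$\CC(H/\Gamma_H)$ is a probability measure invariant under the $\sigma_i$,
and so it equals $\rho$. As
$T^{n\cdot\epsilon}g\Gamma=g\,(g^{-1}\tau g)^{n\cdot\epsilon}\Gamma$, we get
$$
 M_n\prod_{\epsilon\in\CE_k}F_\epsilon(T^{n\cdot\epsilon}g\Gamma)
 =\int\prod_{\epsilon\in\CE_k}F_\epsilon(g\cdot z_\epsilon)\,d\rho(\bz)\ .
$$
The left side depends on $g$ only through $g\Gamma$. The right side is
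continuous in $g$ and does not depend on $M$.
\end{proof}

\subsection{A Cauchy--Schwarz bound}
The argument below is of a standard type; compare~\cite{Gowers},
\cite{HK05}, and~\cite{Host}. What matters for us is that it uses nothing
about the measure except its invariance and its marginals.

\begin{lemma}
\label{lem:CS}
Let $k\geq1$ and let $\lambda$ be a probability measure on $X^{\CE_k}$,
invariant under $T_1,\dots,T_k$, whose marginal on each coordinate is $\mu$.
Let $\alpha\in\CE_k$, and let $f_\epsilon$, $\epsilon\in\CE_k$, be bounded
Borel functions on $X$ with $|f_\epsilon|\leq1$ for $\epsilon\neq\alpha$.
Then
$$
 \Bigl|\int\prod_{\epsilon\in\CE_k}f_\epsilon(x_\epsilon)\,d\lambda(\bx)\Bigr|
 \leq\nnorm{f_\alpha}_k\ .
$$
\end{lemma}

\begin{proof}
Fix $j\in\alpha$. For $1\leq i\leq k$, put $S_i=T_i$ if $i\in\alpha$, and
$S_i=T_jT_i^{-1}$ otherwise. These transformations commute, preserve
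$\lambda$, and act as $T$ on the coordinate $x_\alpha$. Every other
coordinate $x_\epsilon$ is fixed by some $S_i$: take
$i\in\alpha\setminus\epsilon$ if this set is nonempty, and
$i\in\epsilon\setminus\alpha$ otherwise. It thus suffices to show, for
$1\leq\ell\leq k$, that
\begin{equation}
\label{eq:box}
 \Bigl|\int f(x_\alpha)\,\Phi_1\cdots\Phi_\ell\,d\lambda\Bigr|
 \leq\nnorm f_\ell
\end{equation}
whenever $f$ is bounded, $|\Phi_i|\leq1$, and $\Phi_i\circ S_i=\Phi_i$.

Put $\Psi=f(x_\alpha)\Phi_1\cdots\Phi_{\ell-1}$. The integral
in~\eqref{eq:box} is unchanged if $\Psi$ is replaced by its projection on
the $S_\ell$-invariant functions. By the Cauchy--Schwarz inequality and the
mean ergodic theorem, the square of this integral is at most
$$
 \lim_{N\to\infty}\frac1N\sum_{h=1}^N\int(f\cdot f\circ T^h)(x_\alpha)
 \prod_{i<\ell}\bigl(\Phi_i\cdot\Phi_i\circ S_\ell^h\bigr)\,d\lambda\ .
$$
For $\ell=1$, this limit is $(\int f\,d\mu)^2$ by ergodicity. For $\ell>1$,
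the function $\Phi_i\cdot\Phi_i\circ S_\ell^h$ is $S_i$-invariant, so by
induction the $h$-th term is at most $\nnorm{f\cdot f\circ T^h}_{\ell-1}$.
By H\"older's inequality and~\eqref{eq:seminorms}, the limit is at most
$\nnorm f_\ell^2$.
\end{proof}

\subsection{The general case}

\begin{proposition}
\label{prop:cubes}
Let $k\leq d+1$, let $a_\epsilon\in\CA$ for $\epsilon\in\CE_k$, and let $M$
be an iterated mean on $\Z^k$. Then the sequence
$$
 s\mapsto M_n\prod_{\epsilon\in\CE_k}a_\epsilon(s+n\cdot\epsilon)
$$
belongs to $\CN$ and does not depend on the order of the means in $M$.
\end{proposition}

\begin{proof}
Adding variables and factors equal to $1$, we may assume that $k=d+1$. After
scaling, $a_\epsilon(n)=f_\epsilon(T^nx_0)$ with $f_\epsilon\in\CC(X)$ and
$|f_\epsilon|\leq1$. Given $\eta>0$, choose $F_\epsilon\in\CC(Z)$ with
$|F_\epsilon|\leq1$ and
$\norm{\E(f_\epsilon\mid Z)-F_\epsilon}_{L^1(\nu)}\leq\eta$, and let $D$ be
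given by Lemma~\ref{lem:nil}.

Fix $s\in\Z$, and define a probability measure $\lambda$ on $X^{\CE_k}$ by
$$
 \int\Psi\,d\lambda=
 M_n\,\Psi\bigl((T^{s+n\cdot\epsilon}x_0)_{\epsilon\in\CE_k}\bigr)
 \quad\text{for }\Psi\in\CC(X^{\CE_k})\ .
$$
It is invariant under the face transformations because $M$ is invariant. Its
marginals are equal to $\mu$ by~\eqref{eq:marginal} and
Proposition~\ref{prop:corr}(ii). By Lemma~\ref{lem:CS}
and~\eqref{eq:structure}, the integral
$\int\prod f_\epsilon(x_\epsilon)\,d\lambda$ does not change when the
functions $f_\epsilon$ are replaced, one at a time, by
$\E(f_\epsilon\mid Z)\circ\pi$. Replacing these in turn by
$F_\epsilon\circ\pi$ changes it by at most $2^k\eta$. The functions
$F_\epsilon\circ\pi$ are continuous, so the resulting integral is
$M_n\prod F_\epsilon(T^{s+n\cdot\epsilon}e)=D(T^se)$. Thus
$$
 \Bigl|M_n\prod_{\epsilon\in\CE_k}a_\epsilon(s+n\cdot\epsilon)-D(T^se)\Bigr|
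 \leq2^k\eta\ .
$$
Here $D$ depends on neither $s$ nor $M$. Since $\eta$ is arbitrary and $\CN$
is closed, both assertions follow.
\end{proof}

\section{Positivity by projection}
\label{sec:positivity}

Call a set $U\subset\Z$ \emph{admissible} if $\one_U\in\CA$. The set $B$ is
admissible, and so are translates and finite intersections of admissible
sets. For admissible sets $U_1,\dots,U_k$, put
$$
 c(U_1,\dots,U_k)=m_{n_1}\dots m_{n_k}\prod_{\epsilon\in\CE_k}
 \one_{U_{\min\epsilon}}(n\cdot\epsilon)\ .
$$
For $k=0$ the product is empty and the value is $1$.

\begin{proposition}
\label{prop:positive}
Assume that
\begin{equation}
\label{eq:large}
 m(B\cap\Lambda)>0\quad\text{for every $\Nil_d\Bohr_0$-set }\Lambda\ .
\end{equation}
Let $0\leq k\leq d$ and let $U_1,\dots,U_k$ be admissible sets with
$c(U_1,\dots,U_k)>0$. Then $c(U_1,\dots,U_k,B)>0$.
\end{proposition}

\begin{proof}
Let $M=m_{n_1}\dots m_{n_k}$, and let $\CH$ be the Hilbert space obtained
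from $\ell^\infty(\Z^k)$ and the form $\langle u,v\rangle=M(uv)$ by dividing
out the null vectors and completing. For $s\in\Z$, define $v_s\in\CH$ by
$$
 v_s(n)=\prod_{\epsilon\in\CE_k}\one_{U_{\min\epsilon}}(s+n\cdot\epsilon)\ .
$$
Then $\norm{v_s}\leq1$ and $\langle v_s,v_t\rangle\geq0$ for all $s,t$. We
have $c(U_1,\dots,U_k)=\langle1,v_0\rangle$. Writing $t$ for $n_{k+1}$ and
using Proposition~\ref{prop:cubes} to change the order of the means, we also
have
\begin{equation}
\label{eq:next}
 c(U_1,\dots,U_k,B)=M_nm_t\,\one_B(t)v_0(n)v_t(n)
 =m_t\,\one_B(t)\langle v_0,v_t\rangle\ .
\end{equation}

For each $\psi\in\CN$, the Riesz representation theorem gives a vector
$w_\psi\in\CH$ such that
\begin{equation}
\label{eq:w}
 \langle w_\psi,u\rangle=m_t\,\one_B(t)\psi(t)\langle u,v_t\rangle
 \quad\text{for all }u\in\CH\ .
\end{equation}
Let $\CK$ be the closed span of these vectors, and let $w$ be the orthogonal
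projection of $1$ on $\CK$. We claim that the sequence
$$
 \phi(s)=\langle1-w,v_s\rangle
$$
belongs to $\CN$. Indeed, since $\CN$ is closed and $\norm{v_s}\leq1$, the
vectors $u$ for which $s\mapsto\langle u,v_s\rangle$ belongs to $\CN$ form a
closed subspace of $\CH$. This subspace contains $1$, by
Proposition~\ref{prop:cubes}. It also contains every $w_\psi$: by invariance
of $m$,
$$
 \langle w_\psi,v_s\rangle=m_tM_n\,(\one_B\psi)(s+t)\,v_s(n)\,v_{s+t}(n)\ ,
$$
which is the average of Proposition~\ref{prop:cubes} in dimension $k+1$,
with $a_{\{k+1\}}=\one_B\psi$ and $a_\epsilon=\one_{U_{\min\epsilon}}$ for
the other $\epsilon\in\CE_{k+1}$. The claim follows.

We may therefore take $\psi=\phi$ and $u=1-w$ in~\eqref{eq:w}. As $1-w$ is
orthogonal to $\CK$, this gives
$$
 m(\one_B\phi^2)=\langle w_\phi,1-w\rangle=0\ .
$$
It follows that $\phi(0)=0$. Otherwise the set
$\Lambda=\{s\colon|\phi(s)|>|\phi(0)|/2\}$ would satisfy
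$m(B\cap\Lambda)=0$. But $\Lambda$ is the set of return times of $e$ to one
of its neighborhoods in $Z$, and this neighborhood contains the preimage of
a neighborhood of the image of $e$ in one of the nilsystems defining $Z$. So
$\Lambda$ would be a $\Nil_d\Bohr_0$-set, contrary to~\eqref{eq:large}.

Thus $\langle w,v_0\rangle=\langle1,v_0\rangle>0$. Since $w\in\CK$, there is
$\psi\in\CN$ with $\langle w_\psi,v_0\rangle\neq0$. By~\eqref{eq:w}
and~\eqref{eq:next},
\[
 0<|\langle w_\psi,v_0\rangle|\leq\norm\psi_\infty\,c(U_1,\dots,U_k,B)\ .
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

If~\eqref{eq:large} fails, then~(a) holds by
Proposition~\ref{prop:corr}(iii). We assume~\eqref{eq:large} and prove~(b).

\subsection{Building the sequence}
In the definition of $c(U_1,\dots,U_{d+1})$, write $p$ for the outermost
variable $n_1$. The set $\epsilon=\{1\}$ contributes the factor
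$\one_{U_1}(p)$. Pairing each nonempty $\epsilon\subset\{2,\dots,d+1\}$ with
$\epsilon\cup\{1\}$, we obtain
\begin{multline}
\label{eq:peel}
 c(U_1,\dots,U_{d+1})\\
 =m_p\,\one_{U_1}(p)\,
 c\bigl(U_2\cap(U_1-p),\dots,U_{d+1}\cap(U_1-p)\bigr)\ .
\end{multline}

For $j\geq1$, we construct integers $p_j$ and admissible subsets
$U_{j,1},\dots,U_{j,d}$ of $B$ with
\begin{equation}
\label{eq:induction}
 c(U_{j,1},\dots,U_{j,d})>0\ .
\end{equation}
Start with $p_0=0$ and $U_{1,1}=\dots=U_{1,d}=B$. Applying
Proposition~\ref{prop:positive} successively with $k=0,\dots,d-1$
gives~\eqref{eq:induction} for $j=1$.

Suppose that~\eqref{eq:induction} holds for some $j$, and put $U_{j,d+1}=B$.
By Proposition~\ref{prop:positive}, $c(U_{j,1},\dots,U_{j,d+1})>0$. For
these sets, the expression averaged in~\eqref{eq:peel} is therefore positive
for infinitely many $p$. Let $p_j$ be such a value with $|p_j|>|p_{j-1}|$.
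Then $p_j\in U_{j,1}$, and the admissible subsets of $B$ defined by
\begin{equation}
\label{eq:recursion}
 U_{j+1,i}=U_{j,i+1}\cap(U_{j,1}-p_j)\ ,\quad1\leq i\leq d\ ,
\end{equation}
satisfy~\eqref{eq:induction} for $j+1$.

\subsection{Reading off the sums}
Put $V_j=U_{j,1}$, so that $p_j\in V_j\subset B$. For $1\leq i\leq d$,
relation~\eqref{eq:recursion} gives
$$
 V_{j+i}=U_{j+i,1}\subset U_{j+i-1,2}\subset\dots\subset U_{j+1,i}
 \subset V_j-p_j\ .
$$
In other words, $p_j+V_{j'}\subset V_j$ whenever $1\leq j'-j\leq d$. Now let
$j_1<\dots<j_r$ be indices whose consecutive differences are at most $d$.
Starting from $p_{j_r}\in V_{j_r}$ and adding the terms from right to left,
we find that
$$
 p_{j_1}+\dots+p_{j_r}\in V_{j_1}\subset B\ .
$$
Hence $\SG_d(P)\subset B$ for $P=(p_j\colon j\geq1)$, which is~(b).
\qed

\end{document}
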